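# Classical $E_\infty$ ring spectra model ultra-commutative global ring spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $S$-modules of Elmendorf–Kriz–Mandell–May, with no added structure, model global stable homotopy theory for all compact Lie groups, and that commutative $S$-algebras model Schwede's ultra-commutative ring spectra. Unstably, commutative monoids in $*$-modules model ultra-commutative monoids, which answers a question of Böhme. Both comparisons hold for algebras over every topological operad, and $G$-globally for every topological group $G$.

## 1. Introduction

Let $\mathcal L$ be the linear isometries operad. Its algebras are the original $E_\infty$ spaces and $E_\infty$ ring spectra [MQR]. It also underlies the symmetric monoidal categories of $*$-modules [BCS] and $S$-modules [EKMM]. The monoid $\mathcal L(1)$ contains every compact Lie group, so one can ask how much equivariant information these classical objects carry.

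**Previous results.** Schwede [S1] built global homotopy theory from orthogonal spaces and orthogonal spectra. Their strictly commutative monoids are called *ultra-commutative*. They carry transfers or norms that ordinary $E_\infty$ objects lack.

- Schwede [S2] proved that $\mathcal L(1)$-spaces model unstable global homotopy theory. Böhme [B] extended this to $*$-modules and associative monoids, and left the commutative case open.
- Lenz and Schröter [LSc] proved a simplicial analogue of the commutative case for finite groups. They record that the commutative and $G$-global cases for $\mathcal L(1)$-spaces remain open.
- Mandell and May [MM] compared orthogonal spectra with $S$-modules non-equivariantly, and for one compact Lie group at a time. Lind [Li] gave the unstable non-equivariant comparison. To my knowledge, no global homotopy theory of $S$-modules has been constructed.

**New results.** Let $G$ be a topological group. A map of $G$-objects is a *$G$-global equivalence* if it restricts to a genuine $K$-equivalence along every continuous homomorphism $K\to G$ from a compact Lie group (see §3). For $G=1$ these are the global equivalences. Let $\mathcal P$ be any operad of spaces, with no cofibrancy or freeness assumption.

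**Theorem A.** *Let $\mathcal C$ be the category of $S$-modules, $*$-modules, orthogonal spectra or orthogonal spaces. The $\mathcal P$-algebras in $G$-objects of $\mathcal C$ form a cofibrantly generated topological model category. Its weak equivalences are the $G$-global equivalences, and its fibrations are those of Definition 3.5.*

*For $S$-modules and $*$-modules there is a second model structure with the same weak equivalences in which every object is fibrant.*

**Theorem B.** *For all $G$ and $\mathcal P$, the functors of Mandell–May and Lind,*
$$N:\text{orthogonal spectra}\to S\text{-modules},\qquad N:\text{orthogonal spaces}\to *\text{-modules},$$
*induce left Quillen equivalences on $\mathcal P$-algebras in $G$-objects, for the first model structures of Theorem A. For $G=1$, the underlying Quillen equivalences are symmetric monoidal.*

**Corollary C.**

1. *Böhme's global model structure lifts to commutative monoids in $*$-modules, and the lift is Quillen equivalent to ultra-commutative monoids.*
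2. *$S$-modules are Quillen equivalent to global spectra, and commutative $S$-algebras to ultra-commutative ring spectra.*
3. *The $\infty$-categorical localization of $E_\infty$ spaces over $\mathcal L$ at the global equivalences is the $\infty$-category of ultra-commutative monoids. That of $E_\infty$ ring spectra over $\mathcal L$ is the $\infty$-category of ultra-commutative ring spectra.*

The orthogonal half of Theorem A has precursors. Schwede [S1] treats commutative monoids for $G=1$, and Barrero [Ba] treats operads in orthogonal spaces. Lenz–Stahlhauer [LSt] treat commutative ring spectra for finite groups. Brink–Lenz [BL] treat orthogonal $G$-spectra for compact Lie $G$.

**Method.** The functor
$$TU=U\oplus U^{\otimes2}\oplus U^{\otimes 3}\oplus\cdots$$
turns every nonzero faithful representation into a complete universe, and it comes with embeddings $TU\oplus TU'\to T(U\oplus U')$. This yields a lax symmetric monoidal fibrant replacement in all four categories. Quillen's path object argument, used as in [BM], then gives the model structures without any computation of symmetric powers. The comparison reduces to an explicit deformation of spaces of isometries.

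The replacement is inspired by Kro's non-equivariant one [K] and by the use of symmetric algebras as universes in [S1].

## 2. A common description of the four categories

### 2.1. Conventions

Spaces are compactly generated weak Hausdorff. Inner product spaces have finite or countable dimension, and a *universe* is an infinite-dimensional one. Embeddings of inner product spaces are linear isometries, and they form the space $\mathbf L(U,U')$. We write $W-V$ for an orthogonal complement. We put $\hat V=V\otimes\mathbb R^\infty$, and regard $V=V\otimes e_0$ as a subspace of $\hat V$.

The letter $K$ denotes a compact Lie group. Its orthogonal representations are sums of finite-dimensional ones [S2, App. A]. A representation is *complete* if each irreducible occurs infinitely often. We use two facts.

**(R1)** If $U$ is complete and $Z$ is any representation, then $U\oplus Z\cong U$ and $\mathbf L(Z,U)$ is $K$-contractible [LMS, II.1.5]. In particular, any two $K$-embeddings $Z\to U$ are joined by a path of $K$-embeddings.

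**(R2)** If $U\neq0$ is faithful, then $TU$ is complete. Indeed, $U$ contains a finite-dimensional faithful $V\ne0$. Every irreducible occurs in some $V^{\otimes n}$ [BtD, III.4]. Moreover $V^{\otimes n}$ embeds in $V^{\otimes(n+2)}$, because $V\otimes V$ has a nonzero invariant vector.

We also use standard point-set facts; see [S1, Apps. A, B] and [LMS, I.8 and Appendix].

- Closed embeddings are preserved by products, smash products, pushout products, loop spaces, fixed points, orbits of compact groups, cobase change and transfinite composition. The map $Y\to\Omega^V\Sigma^VY$ is a closed embedding.
- A compact subset of the colimit of a sequence of closed embeddings lies in one term.
- An $h$-cofibration (a map with the homotopy extension property) of spaces or of Lewis–May spectra is a spacewise closed embedding. Colimits of sequences of such maps are formed spacewise.

### 2.2. A category of pairs

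Let $\mathbf J$ have as objects the pairs $(U,V)$, where $V$ is a finite-dimensional subspace of an inner product space $U$. The space $\mathbf J((U,V),(U',V'))$ is the Thom space of the vector bundle over
$$\{f\in\mathbf L(U,U') : fV\subset V'\}$$
with fibre $V'-fV$. Composition is $(g,w')(f,w)=(gf,\,w'+gw)$.

Let $\mathbf J_\infty$ and $\mathbf J_{\rm fin}$ be the full subcategories where $U$ is infinite- and finite-dimensional, respectively. A continuous based functor $X$ on either one satisfies the *$\Omega$-condition* if the morphisms $(\mathrm{id},w)$ induce homeomorphisms
$$X(U,V)\longrightarrow\Omega^{W-V}X(U,W),\qquad V\subset W\subset U. \tag{2.1}$$

### 2.3. $\mathbb L$-spectra and $S$-modules

An *$\mathbb L$-prespectrum* is a continuous based functor on $\mathbf J_\infty$. Those satisfying the $\Omega$-condition are the $\mathbb L$-spectra of [EKMM, I.4].

To see this, use Cole's construction of the twisted half-smash product [EKMM, App. A]. It identifies maps of spectra $\mathbf L(U,U')\ltimes E\to E'$ with families
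$$\mathbf J((U,V),(U',V'))\wedge E(V)\to E'(V')$$
compatible with the structure maps. So an action of $\mathcal L(1)$ on a spectrum indexed on $\mathbb R^\infty$ is an extension to a functor on the objects $(\mathbb R^\infty,V)$. Every object of $\mathbf J_\infty$ is isomorphic to one of these.

If $E$ is only a prespectrum, such a family is a map from $E$ to a twisted function spectrum, so it extends uniquely over the spectrification of $E$. Hence spectrifying each $M(U,-)$ defines a left adjoint $\ell$ from $\mathbb L$-prespectra to $\mathbb L$-spectra. If the maps (2.1) for $M$ are closed embeddings, then by [LMS, I.2 and Appendix]
$$(\ell M)(U,V)=\operatorname*{colim}_{V\subset W\subset U}\Omega^{W-V}M(U,W). \tag{2.2}$$

In this language, the coequalizer defining $\wedge=\wedge_{\mathcal L}$ says that maps $M\wedge M'\to M''$ are natural pairings $M(x)\wedge M'(y)\to M''(x\oplus y)$. The internal function object is therefore $x\mapsto\operatorname{Map}(M',M''(x\oplus-))$. By Yoneda's lemma, the objects $E_x=\ell\,\mathbf J(x,-)$ satisfy
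$$E_x\wedge E_y\cong E_{x\oplus y}\qquad(x,y\in\mathbf J_\infty). \tag{2.3}$$

The sphere $S=E_{(0,0)}$ is the spectrification of $(U,V)\mapsto S^V$. So the right adjoint $F$ of $S\wedge-$ is given by
$$FM(U,V)=M(U\oplus\mathbb R^\infty,V)^{\mathcal L(1)}, \tag{2.4}$$
with $\mathcal L(1)$ acting on the summand $\mathbb R^\infty$. The unit map $\lambda:S\wedge M\to M$ has adjoint $\bar\lambda:M\to FM$ induced by $U\subset U\oplus\mathbb R^\infty$.

An *$S$-module* is an $\mathbb L$-spectrum for which $\lambda$ is an isomorphism. By [EKMM, II.1], $S$-modules form a bicomplete closed symmetric monoidal topological category, with colimits and tensors formed in spectra. Moreover, $S\wedge-$ is right adjoint to their inclusion into $\mathbb L$-spectra, with counit $\lambda$. It follows that
$$F\lambda:F(S\wedge M)\to FM\quad\text{is an isomorphism}, \tag{2.5}$$
since maps from $M'$ to either side are the maps $S\wedge M'\to M$.

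### 2.4. Orthogonal spectra

Orthogonal spectra are the continuous based functors on the full subcategory $\mathbf O\subset\mathbf J_{\rm fin}$ of pairs $(V,V)$. Write $\mathbf O_V=\mathbf O(V,-)$.

An orthogonal spectrum $X$ extends to $\mathbf J_{\rm fin}$ by
$$X(U,V)=\Omega^{U-V}X(U).$$
A morphism $(f,w):(U,V)\to(U',V')$ acts as follows. For $z\in U'-V'$, write $w+z=f(u)+y$ with $u\in U-V$ and $y\in U'-fU$, and set
$$((f,w)\gamma)(z)=X(f,y)(\gamma(u)).$$
The identity $(f,y)(\mathrm{id},u)=(\mathrm{id},z)(f,w)$ shows that this is the unique extension satisfying the $\Omega$-condition.

Thus orthogonal spectra are the functors on $\mathbf J_{\rm fin}$ satisfying the $\Omega$-condition. Smashing loops together identifies maps $X\wedge X'\to X''$ with natural pairings $X(x)\wedge X'(y)\to X''(x\oplus y)$.

### 2.5. The unstable categories

Omit $V$, $w$ and the base points, and replace smash products by products. Functors on finite-dimensional $U$ are then orthogonal spaces. Functors on universes are $\mathcal L(1)$-spaces, and natural pairings are maps out of the box product. Here $\ell$ is the identity and $S$ is the point. The statements of §2.3 about $S$-modules hold for $*$-modules; see [BCS, §4] and [B, §2.1].

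**We use stable notation throughout. Every argument is also to be read unstably, with these omissions.** The places where the unstable argument differs are treated explicitly.

## 3. Global equivalences

An *index* is a tuple $\tau=(K,\varphi,U,V)$. Here $\varphi:K\to G$ is a continuous homomorphism, $U\ne0$ is a faithful $K$-representation, and $V\subset U$ is a finite-dimensional subrepresentation. The index is *complete* if $U$ is. An *enlargement* $\tau\to\tau'=(K,\varphi,U',eV)$ is a $K$-embedding $e:U\to U'$.

For a $G$-object $X$, let $K$ act on $X(U,V)$ diagonally, through $\varphi$ and through $(U,V)$. Write $X(U,V)^\varphi$ for the fixed points.

For **$S$-modules**, the *level indices* are those with $U$ infinite-dimensional. We put
$$X\langle\tau\rangle=FX(U,V)^\varphi,\qquad C_\tau=S\wedge(G_+\wedge_KE_{(U,V)}).$$
We use the notation $X\langle\tau\rangle$ for $\mathbb L$-spectra as well.

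For **orthogonal spectra**, the *level indices* are those with $U$ finite-dimensional. We put
$$X\langle\tau\rangle=X(U,V)^\varphi,\qquad C_\tau=G_+\wedge_K(\mathbf O_U\wedge S^{U-V}).$$
For a complete index we define the simplicial set
$$X\langle\tau\rangle=\operatorname*{colim}_{V\subset W\subset U}\operatorname{Sing}X(W,V)^\varphi,$$
where $W$ runs over finite-dimensional subrepresentations.

In both cases $X\langle\tau\rangle=\operatorname{Map}^G(C_\tau,X)$ for level indices. We abbreviate $X\langle\tau\rangle$ to $X\langle U,V\rangle$ when $K$ and $\varphi$ are understood, and we apply $\operatorname{Sing}$ tacitly when comparing spaces with simplicial sets.

**Definition 3.1.** A map $f$ of $G$-objects is a *$G$-global equivalence* if $f\langle\tau\rangle$ is a weak equivalence for every complete index $\tau$.

**Lemma 3.2.** *An enlargement of complete indices induces a $K$-homotopy equivalence $M(U,V)\to M(U',eV)$ for every $\mathbb L$-spectrum $M$ with $G$-action. In all four categories it induces a homotopy equivalence $X\langle\tau\rangle\to X\langle\tau'\rangle$.*

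*Proof.* Both $U-V$ and $U'-eV$ are complete. By (R1), $e$ is joined to a $K$-isomorphism by a path $e_t$ of $K$-embeddings that agree on $V$. So $e_*$ is homotopic to an isomorphism. For orthogonal objects, note that if $W$ is finite-dimensional, then all the $e_t(W)$ lie in one finite-dimensional subrepresentation. Hence the path gives a simplicial homotopy on the colimit. ∎

The next lemma controls the functor $F$.

**Lemma 3.3.** *Let $M$ be an $\mathbb L$-spectrum with $K$-action, $U$ a complete representation, $V\subset U$ a finite-dimensional subrepresentation, and $Z$ any representation. Let $\Lambda$ be a set of $K$-embeddings $Z\to Z$. Suppose it contains $a,b$ with $aZ\perp bZ$ and $Z=aZ\oplus(aZ)^\perp$. Then the inclusion $i:U\to U\oplus Z$ induces a $K$-homotopy equivalence*
$$i_*:M(U,V)\to Y:=M(U\oplus Z,V)^\Lambda .$$

*Proof.* Choose a $K$-isomorphism $\psi=(\psi_1,\psi_2):U\oplus Z\to U$ that is the identity on $V$. Join $\psi_1$ to $\mathrm{id}_U$ through $K$-embeddings fixing $V$. This path gives $K$-homotopies
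$$\psi_*i_*=(\psi_1)_*\simeq\mathrm{id}\ \text{ on }M(U,V),\qquad(\psi_1\oplus\mathrm{id}_Z)_*\simeq\mathrm{id}\ \text{ on }Y.$$
It remains to show that $(i\psi)_*=(\psi_1\oplus\mathrm{id}_Z)_*$ on $Y$.

Define a self-embedding $h$ of $U\oplus Z$ to be $\psi_1$ on $U$, $\psi_2$ on $aZ$, and the identity on $(aZ)^\perp$. Then
$$h(1\oplus a)=i\psi(1\oplus a),\qquad h(1\oplus b)=(\psi_1\oplus\mathrm{id}_Z)(1\oplus b).$$
Every $y\in Y$ is fixed by $1\oplus a$ and $1\oplus b$. Hence $(i\psi)_*y=h_*y=(\psi_1\oplus\mathrm{id}_Z)_*y$. ∎

**Corollary 3.4.** *For every $\mathbb L$-spectrum $M$ with $G$-action and every complete index, the map $\bar\lambda:M(U,V)^\varphi\to M\langle\tau\rangle$ is a homotopy equivalence. The map $\lambda:S\wedge M\to M$ is a $G$-global equivalence.*

*Proof.* Apply Lemma 3.3 to (2.4), with $a,b$ the embeddings of $\mathbb R^\infty$ onto the even and odd coordinates. The second claim follows from (2.5). ∎

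Definition 3.1 agrees with the usual definitions [S1, S2, S3, Ba]. For $\mathcal L(1)$-spaces this is Corollary 3.4. For orthogonal spaces it is the telescope criterion of [S1, Prop. 1.1.7].

In the stable cases, $X\langle\tau\rangle$ is naturally a loop space with homotopy groups $\pi^K_{k-V}(\varphi^*X)$ for $k\geq0$. For an $\mathbb L$-spectrum, these are the groups of the genuine $K$-spectrum $X(U,-)$. Trivial representations $V$ give all the integer-graded groups. Conversely, a map that is an isomorphism on $\pi_*^H$ for all closed $H\le K$ is one on $\pi^K_{*-V}$; see [LMS, I.7] and [MM, III.3]. So the $G$-global equivalences are the maps inducing isomorphisms on all $\pi_*^K(\varphi^*-)$.

**Definition 3.5.** A map $p:X\to Y$ of $G$-objects is a *fibration* if $p\langle\tau\rangle$ is a Serre fibration for each level index, and
$$X\langle\tau\rangle\longrightarrow Y\langle\tau\rangle\times_{Y\langle\tau'\rangle}X\langle\tau'\rangle \tag{3.1}$$
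is a weak equivalence for each enlargement of level indices.

Thus $X$ is *fibrant* if all enlargements of level indices induce weak equivalences on $X\langle-\rangle$.

## 4. A symmetric monoidal fibrant replacement

**Proposition 4.1.** *Each of the four categories has a continuous lax symmetric monoidal endofunctor $R$ with a monoidal transformation $\rho:\mathrm{id}\to R$ such that, for every $G$-object $X$, the object $RX$ is fibrant and $\rho_X$ is a $G$-global equivalence.*

*Proof for $S$-modules and $*$-modules.* The rule $(U,V)\mapsto(TU,V)$, $(f,w)\mapsto(Tf,w)$ is a continuous endofunctor of $\mathbf J_\infty$. Put
$$T^*M(U,V)=M(TU,V).$$
This satisfies the $\Omega$-condition if $M$ does. The inclusions $U\subset TU$ give a map $\eta:M\to T^*M$. It is a $G$-global equivalence by Lemma 3.2 and Corollary 3.4.

A pairing from $(M,M')$ to $M''$ induces a pairing
$$M(TU,V)\wedge M'(TU',V')\to M''(TU\oplus TU',V\oplus V')\to M''(T(U\oplus U'),V\oplus V').$$
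This defines $\mu:T^*M\wedge T^*M'\to T^*(M\wedge M')$. The embeddings $TU\oplus TU'\to T(U\oplus U')$ are associative and symmetric, and they restrict to the inclusion of $U\oplus U'$. So $\mu$ is associative and symmetric, and $\mu(\eta\wedge\eta)=\eta$. The unit law $T^*\lambda\circ\mu\circ(\eta_S\wedge1)=\lambda$ holds because the adjoints of both sides are induced by $TU\subset T(U\oplus\mathbb R^\infty)$.

For an $S$-module $M$, put $RM=S\wedge T^*M$. Maps out of an $S$-module lift uniquely through $\lambda$. So $\mu$ and $\eta$ lift to a lax symmetric monoidal structure on $R$ and a monoidal transformation $\rho$. Since $\lambda\rho=\eta$, the map $\rho$ is a $G$-global equivalence.

Now let $\tau$ be a level index. By (2.4) and (2.5),
$$RM\langle\tau\rangle=\big(M(T(U\oplus\mathbb R^\infty),V)^{\mathcal L(1)}\big)^\varphi .$$
Write $T(U\oplus\mathbb R^\infty)=TU\oplus Z$, where $Z$ is spanned by the tensor words with at least one letter in $\mathbb R^\infty$. The monoid $\mathcal L(1)$ fixes $TU$ and acts on $Z$ by $K$-embeddings. The even and odd embeddings of $\mathbb R^\infty$ send $Z$ onto the spans of two disjoint subsets of an orthonormal basis of words.

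Since $TU$ is complete, Lemma 3.3 shows that the natural map
$$M(TU,V)^\varphi\to RM\langle\tau\rangle$$
is a homotopy equivalence. By Lemma 3.2, the source takes every enlargement to an equivalence. So $RM$ is fibrant.

*Proof for orthogonal spectra and spaces.* For $n\geq1$, put $T_nU=\bigoplus_{i=1}^nU^{\otimes i}$ and $R_nX(U,V)=X(T_nU,V)$. By §2.4 this is an orthogonal spectrum. As above, each $R_n$ is lax symmetric monoidal, and the maps $\mathrm{id}=R_1\to R_2\to\cdots$ are monoidal.

Let $RX=\operatorname{hocolim}_nR_nX$ be the Bousfield–Kan homotopy colimit over the poset of positive integers, and let $\rho$ be the inclusion of $R_1X$. This poset is a strictly commutative monoid under $\max$, with unit $1$. So the maps
$$RX\wedge RY\cong\operatorname*{hocolim}_{m,n}R_mX\wedge R_nY\to\operatorname*{hocolim}_{m,n}R_{\max(m,n)}(X\wedge Y)\to R(X\wedge Y)$$
make $R$ lax symmetric monoidal and $\rho$ monoidal.

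The object $RX$ is the colimit, along $h$-cofibrations, of the homotopy colimits over $\{1,\dots,n\}$. The $n$th of these projects to $R_nX$ by a $G$-homotopy equivalence. By compactness we obtain, for each level index, a natural weak equivalence
$$RX\langle U,V\rangle\longrightarrow\operatorname*{colim}_n\operatorname{Sing}X(T_nU,V)^\varphi=X\langle TU,V\rangle. \tag{4.1}$$
So $RX$ is fibrant, by (R2) and Lemma 3.2.

Passing to filtered colimits gives a weak equivalence (4.1) for complete $U$ too. Its composite with $\rho$ is induced by the enlargement $U\subset TU$. By Lemma 3.2, $\rho$ is a $G$-global equivalence. ∎

## 5. Proof of Theorem A

Let $\mathbb P$ be the free $\mathcal P$-algebra functor, and write $\square$ for the pushout product. The category of algebras is bicomplete. Its limits, cotensors and filtered colimits are formed in the underlying category. We use the standard filtration of enveloping operads, which holds in any bicomplete closed symmetric monoidal category; see [EM, §12] and [WY, §§4–5].

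**Lemma 5.1** (cited). *To each $\mathcal P$-algebra $A$ are associated $\Sigma_m$-objects $\mathcal P_A(m)$, $m\geq0$, with the following properties.*

1. *They are functorial in $A$ and commute with filtered colimits.*
2. *$\mathcal P_A(0)=A$, and $\mathcal P_A(m)=S\wedge\mathcal P(m)_+$ if $A$ is initial.*
3. *If $A\to B$ is a cobase change of $\mathbb P(i)$, then $\mathcal P_A(m)\to\mathcal P_B(m)$ is the composite of a sequence of $\Sigma_m$-maps. The $n$th map, for $n\ge1$, is a cobase change of $\mathcal P_A(m+n)\wedge_{\Sigma_n}i^{\square n}$.*

Let $i_k:\partial D^k_+\to D^k_+$ and $j_k:D^k_+\to(D^k\times[0,1])_+$ be the usual inclusions. An enlargement $e$ of level indices is represented by a map $C_{\tau'}\to C_\tau$. Let $c_e$ be the inclusion of $C_{\tau'}$ into its mapping cylinder. Up to isomorphism there is only a set of level indices and enlargements, so we may define sets
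$$I=\{C_\tau\wedge i_k\},\qquad J=\{C_\tau\wedge j_k\}\cup\{c_e\square i_k\}.$$
The maps in $J$ are relative $I$-cell complexes between finite $I$-cell complexes.

By adjunction, $p$ is $I$-injective exactly when $p\langle\tau\rangle$ is an acyclic Serre fibration for all level indices. It is $J$-injective exactly when it is a fibration. Indeed, suppose that all $p\langle\tau\rangle$ are Serre fibrations. Then the pullback corner map of $c_e$ and $p$ is a Serre fibration that is weakly equivalent to (3.1), and lifting against all $c_e\square i_k$ says that it is acyclic.

We check the hypotheses of the recognition theorem [H, Thm. 2.1.19] for $\mathbb PI$ and $\mathbb PJ$. By definition, the $G$-global equivalences satisfy two-out-of-six and are closed under retracts and homotopies.

*Step 1: smallness.* For $i=C_\tau\wedge i_k$ we have
$$i^{\square n}=C_\tau^{\wedge n}\wedge\big(\partial(D^k)^n\to(D^k)^n\big)_+. \tag{5.1}$$
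The boundary inclusion is a $\Sigma_n$-equivariant $h$-cofibration. So $Z\wedge_{\Sigma_n}i^{\square n}$ is an $h$-cofibration for every $\Sigma_n$-object $Z$. By Lemma 5.1, all relative $\mathbb PI$-cell complexes are $h$-cofibrations of underlying objects.

Each $X\langle\tau\rangle$ is obtained from one space of $X$ by taking loops and fixed points. By §2.1, finite $I$-cell complexes are therefore small relative to $h$-cofibrations.

*Step 2: the $I$-injective maps are the fibrations that are $G$-global equivalences.* An $I$-injective map is a weak equivalence at all level indices. So (3.1) is a weak equivalence, and the map is a weak equivalence at all complete indices.

Conversely, let $p$ be a fibration and a $G$-global equivalence. Enlarge a given level index $\tau$ to a complete index $\tau'$. Then $p\langle\tau'\rangle$ is a fibration and (3.1) is a weak equivalence. For $S$-modules this holds by definition, and for orthogonal objects it follows by passing to a filtered colimit. Since $p\langle\tau'\rangle$ is acyclic, $p\langle\tau\rangle$ is a weak equivalence.

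*Step 3: every relative $\mathbb PJ$-cell complex $j:A\to B$ is a $G$-global equivalence.* By Proposition 4.1, $RA$ and $RB$ are fibrant $\mathcal P$-algebras and $\rho$ is an algebra map. Since $j$ lifts against fibrations, there is an algebra map $r:B\to RA$ with $rj=\rho_A$.

The maps $Rj\circ r$ and $\rho_B$ agree on $A$. Evaluation $(RB)^{[0,1]}\to RB\times RB$ is a fibration of algebras, so a second lift gives a homotopy $Rj\circ r\simeq\rho_B$. Thus $rj$ and $Rj\circ r$ are both $G$-global equivalences. By two-out-of-six, so is $j$.

This gives the model structure. Up to isomorphism, $I\square i_k\subset I$, $J\square i_k\subset J$ and $I\square j_k\subset J$. So the structure on $G$-objects is topological. The cotensor form of that axiom passes to algebras.

For the second model structure on $S$-modules and $*$-modules, run the same proof using only the complete indices as level indices. Every object is then fibrant by Lemma 3.2. ∎

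**Remark 5.2.** Let $G=1$ and let $\mathcal P$ be the trivial operad. On $*$-modules, $I$ consists of the maps $(*\boxtimes\mathcal L(1)/K)\times(\partial D^k\to D^k)$ for the compact Lie subgroups $K\le\mathcal L(1)$. So the first model structure is Böhme's.

On orthogonal objects, a map $p$ is $I$-injective exactly when $p(U)^K$ is an acyclic Serre fibration for all $K$ and all faithful $U\ne0$. This uses that $S^{U-V}$ is a $K$-CW complex. So we recover Schwede's positive global model structures [S1, Props. 1.2.23, 4.3.33]. For the commutative operad we then recover their lifts [S1, Thms. 2.1.15, 5.4.3].

## 6. The comparison functor

For an orthogonal spectrum $X$, define an $\mathbb L$-prespectrum by
$$QX=\int^{V\in\mathbf O}Q_V\wedge X(V),\qquad Q_V=\mathbf J((\hat V,V),-).$$
The Mandell–May functor is $NX=S\wedge\ell QX$. Unstably, $Q_V=\mathbf L(\hat V,-)$, and $N$ is Lind's functor, denoted $\mathbb Q_*$ in [B].

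In both cases $N$ is a continuous, strong symmetric monoidal left adjoint [MM, Ch. I], [Li, §8]. So the adjunction lifts to $\mathcal P$-algebras in $G$-objects, with both functors computed on underlying objects. By Yoneda's lemma, the right adjoint satisfies $N^\#M(V)=FM(\hat V,V)$ for $V\ne0$. By §2.4,
$$N^\#M\langle U,V\rangle\cong M\langle\hat U,V\rangle \tag{6.1}$$
for all level indices of orthogonal objects, compatibly with enlargements.

### 6.1. A deformation

Restricting embeddings from $\hat V$ to $V$ gives maps $Q_V(U,W)\to\mathbf O(V,W)$. On coends they induce maps $r:QX(U,W)\to X(W)$, which form a map of prespectra indexed on $U$. Unstably we obtain
$$r:QX(U)\to X(U):=\int^V\mathbf L(V,U)\times X(V)=\operatorname*{colim}_{W\subset U}X(W).$$

**Proposition 6.1.** *Let $X$ be any orthogonal spectrum or orthogonal space with $K$-action. If $U$ is complete and $W\subset U$ is a finite-dimensional subrepresentation, then $r$ is a $K$-homotopy equivalence.*

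*Proof.* We construct equivariant homotopy inverses and homotopies for the spaces $Q_V$, naturally in $V$. They then pass to the coend.

*Stable case.* By (R1) we may write $U=\hat W\oplus U_1$ with $U_1$ complete, compatibly with the given inclusion of $W$. Define
$$s:\mathbf O(V,W)\to Q_V(U,W),\qquad s(g,w)=(\hat g,w),$$
where $\hat g=g\otimes\mathbb R^\infty$. Then $rs=\mathrm{id}$.

Choose a path $h_t$ of $K$-self-embeddings of $U-W$, from the identity to an embedding with image in $U_1$. Given $(f,w)\in Q_V(U,W)$, put $g=f|_V:V\to W$. First deform $f$ through $(\mathrm{id}_W\oplus h_t)f$ to an embedding $f_1$ with image in $W\oplus U_1$. Next keep $g$ fixed on $V$, and on $\hat V-V$ use
$$\cos t\cdot f_1+\sin t\cdot\hat g,\qquad0\le t\le\pi/2 .$$
These maps are embeddings, because $\hat g(\hat V-V)\subset\hat W-W$ is orthogonal to $W\oplus U_1$. The deformation ends at $\hat g$.

Both stages are $K$-equivariant, leave $g$ and $w$ unchanged, and commute with precomposition by $\hat k$ for embeddings $k:V'\to V$. So they define a based homotopy $\mathrm{id}\simeq sr$ that is natural in $V\in\mathbf O$.

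*Unstable case.* Choose a $K$-embedding $\kappa:\hat U\to U$, and define $s:\mathbf L(V,U)\to\mathbf L(\hat V,U)$ by $s(g)=\kappa\hat g$. Then $rs$ is postcomposition with $\kappa|_U$, which is homotopic to the identity by (R1).

Choose $K$-embeddings $a,b:U\to U$ with orthogonal images. There are natural $K$-homotopies
$$f\simeq a\circ f\simeq b\circ sr(f)\simeq sr(f).$$
The outer two come from (R1). The middle one is $\cos t\cdot af+\sin t\cdot b\,sr(f)$. ∎

### 6.2. Control of spectrification

To use (2.2) we need a point-set property of cofibrant algebras.

Let $H$ be a finite group. A *basic $H$-map* is a map $\mathbf O_V\wedge_{O(V)}(A\to B)$, where $A\to B$ is any closed embedding of based $(H\times O(V))$-spaces. A map of orthogonal $H$-spectra is *$H$-cellular* if it is a transfinite composite of cobase changes of basic $H$-maps. An object is $H$-cellular if the map to it from the initial object is. We say *cellular* when $H=1$. Unstably, $\mathbf L(V,-)$ replaces $\mathbf O_V$.

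**Lemma 6.2.** *After forgetting the $G$-action, every $\mathbb PI$-cell algebra in orthogonal spectra or spaces is cellular.*

*Proof.* Basic maps are preserved by restriction along homomorphisms of finite groups, and by taking orbits under a direct factor of $H$. They are also closed under pushout products, since
$$(\mathbf O_V\wedge_{O(V)}B)\wedge(\mathbf O_W\wedge_{O(W)}B')\cong\mathbf O_{V\oplus W}\wedge_{O(V\oplus W)}\big(O(V\oplus W)_+\wedge_{O(V)\times O(W)}(B\wedge B')\big).$$
Hence the smash product of an $H$-cellular object with a basic $H$-map is an $H$-cellular map.

We have $C_\tau=\mathbf O_U\wedge_{O(U)}B$ with $B=(O(U)\times G)_+\wedge_KS^{U-V}$. Therefore
$$C_\tau^{\wedge n}=\mathbf O_{U^n}\wedge_{O(U^n)}\big(O(U^n)_+\wedge_{O(U)^n}B^{\wedge n}\big).$$
Here $\Sigma_n$ acts on the bracket by right translation on $O(U^n)$ and by permuting the factors $B$. By (5.1), $i^{\square n}$ is a basic $\Sigma_n$-map for each $i\in I$.

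We now show, by induction over the cells of an algebra $A$, that $\mathcal P_A(m)$ is $\Sigma_m$-cellular for all $m$. For the initial algebra, take $V=0$ in the definition of a basic map.

Suppose the claim holds for $A$. The preceding observations show that each $\mathcal P_A(m+n)\wedge_{\Sigma_n}i^{\square n}$ is $\Sigma_m$-cellular. By Lemma 5.1(3), attaching a cell to $A$ induces a $\Sigma_m$-cellular map on $\mathcal P_{(-)}(m)$. Lemma 5.1(1) handles limit ordinals. The case $m=0$ is the assertion. ∎

**Lemma 6.3.** *If $X$ is a cellular orthogonal spectrum, the maps (2.1) for $QX$ are closed embeddings. If $X$ is a cellular orthogonal space, the maps $X(W)\to X(W')$ for $W\subset W'$ are closed embeddings.*

*Proof.* Fix $W\subset W'\subset U$. Stably, put
$$\Phi_0X=S^{W'-W}\wedge QX(U,W),\qquad\Phi_1X=QX(U,W').$$
Unstably, put $\Phi_0X=X(W)$ and $\Phi_1X=X(W')$. These functors preserve colimits and tensors. By §2.1 it suffices to show that $\Phi_0X\to\Phi_1X$ is a closed embedding.

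For $X=\mathbf O_V$, this map includes the part of the Thom space $Q_V(U,W')$ lying over the closed set $\{f:fV\subset W\}$. Unstably it is the inclusion $\mathbf L(V,W)\subset\mathbf L(V,W')$. In both cases it is an $O(V)$-equivariant closed embedding.

It follows that $\Phi_0$ and $\Phi_1$ take a basic map to closed embeddings $A_0\subset B_0$ and $A_1\subset B_1$, where $B_0\subset B_1$ is closed and $A_0=A_1\cap B_0$.

Consider a cobase change $Z_\epsilon=Y_\epsilon\cup_{A_\epsilon}B_\epsilon$ for $\epsilon=0,1$, and suppose that $Y_0\subset Y_1$ is closed. As a set, $Z_\epsilon=Y_\epsilon\sqcup(B_\epsilon\setminus A_\epsilon)$. So $Z_0\to Z_1$ is injective and $Z_0\cap Y_1=Y_0$.

Let $C\subset Z_0$ be closed. Its preimage in $Y_1$ is the closed set $C\cap Y_0$. Its preimage in $B_1$ is the union of two closed sets: its preimage in $B_0$, and the preimage of $C\cap Y_0$ in $A_1$. So $C$ is closed in $Z_1$.

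At a limit stage $X=\operatorname{colim}X_\alpha$, the intersection property gives $\Phi_0X\cap\Phi_1X_\alpha=\Phi_0X_\alpha$. So a closed subset of $\Phi_0X$ meets each $\Phi_1X_\alpha$ in a closed set, and is closed in $\Phi_1X$. ∎

### 6.3. The unit

Let $X$ be an orthogonal $G$-object and let $(K,\varphi,U,V)$ be a complete index. The adjunction unit, the isomorphism (6.1) and the inclusions $\hat W\subset\hat U$ give a natural map
$$\theta:X\langle U,V\rangle=\operatorname*{colim}_{W\subset U}\operatorname{Sing}X\langle W,V\rangle\longrightarrow NX\langle\hat U,V\rangle .$$

**Proposition 6.4.** *If $X$ is cellular after forgetting the $G$-action, then $\theta$ is a weak equivalence.*

*Proof.* By (2.5), the target of $\theta$ is $F\ell QX(\hat U,V)^\varphi$. Under this identification, $\theta$ is a map
$$\theta':X\langle U,V\rangle\to\operatorname{Sing}\,(\ell QX)(\hat U,V)^\varphi$$
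followed by the equivalence $\bar\lambda$ of Corollary 3.4. The map $\theta'$ is induced by $X(W)\to QX(\hat U,W)$, $x\mapsto[\hat W\subset\hat U,\,x]$.

Stably, Lemma 6.3, formula (2.2) and compactness identify the target of $\theta'$ with
$$\operatorname*{colim}_{V\subset W\subset\hat U}\operatorname{Sing}\big(\Omega^{W-V}QX(\hat U,W)\big)^\varphi .$$
By Proposition 6.1, $r$ maps this by a weak equivalence to $X\langle\hat U,V\rangle$.

Unstably, Proposition 6.1 gives an equivalence $r:QX(\hat U)^\varphi\to X(\hat U)^\varphi$. Lemma 6.3 and compactness identify $\operatorname{Sing}X(\hat U)^\varphi$ with $X\langle\hat U\rangle$.

In both cases $r\theta'$ is induced by the enlargement $U\subset\hat U$, so it is a weak equivalence by Lemma 3.2. Hence $\theta'$ and $\theta$ are weak equivalences. ∎

## 7. Proofs of Theorem B and Corollary C

*The Quillen equivalence.* By (6.1), $N^\#$ preserves fibrations and acyclic fibrations. So $(N,N^\#)$ is a Quillen adjunction on $\mathcal P$-algebras.

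Let $M$ be fibrant and $U$ complete. Consider the map
$$N^\#M\langle U,V\rangle=\operatorname*{colim}_{W\subset U}\operatorname{Sing}M\langle\hat W,V\rangle\longrightarrow M\langle\hat U,V\rangle, \tag{7.1}$$
where we may restrict to nonzero faithful $W$. Each term maps by a weak equivalence, so (7.1) is a weak equivalence. Since $(\hat U,V)\cong(U,V)$, the functor $N^\#$ reflects $G$-global equivalences between fibrant objects.

Now let $X$ be a cofibrant algebra, and consider the derived unit $X\to N^\#RNX$. Evaluate it at a complete index and compose with (7.1). The result is
$$X\langle U,V\rangle\xrightarrow{\ \theta\ }NX\langle\hat U,V\rangle\xrightarrow{\ \rho\ }RNX\langle\hat U,V\rangle .$$
The algebra $X$ is a retract of a $\mathbb PI$-cell algebra. So $\theta$ is a weak equivalence by Lemma 6.2 and Proposition 6.4. The map $\rho$ is one by Proposition 4.1. Thus the derived unit is a $G$-global equivalence. By [H, Cor. 1.3.16], the adjunction is a Quillen equivalence.

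*Monoidality.* Let $G=1$ and let $\mathcal P$ be trivial. The orthogonal model structures are monoidal [S1, §§1.4, 4.3]. For $S$-modules and $*$-modules, (2.3) gives $C_\tau\wedge C_{\tau'}\cong C_{\tau\oplus\tau'}$, where
$$\tau\oplus\tau'=(K\times K',\,U\oplus U',\,V\oplus V').$$
The sum of an enlargement and an identity is an enlargement. So $I\square I\subset I$ and $I\square J\subset J$ up to isomorphism, which proves the pushout product axiom.

Let $C=S\wedge E_{(\mathbb R^\infty,0)}$. The spectrum $E_{(\mathbb R^\infty,0)}(U,-)$ is $\Sigma^\infty_+\mathbf L(\mathbb R^\infty,U)$. By (R1) and Corollary 3.4, $C\to S$ is a cofibrant replacement.

For fibrant $M$, the map from $M$ to the internal function object $\operatorname{Hom}(C,M)$ is given at each level index by the enlargement $U\subset U\oplus\mathbb R^\infty$. So it is a weak equivalence between fibrant objects. By adjunction, $C\wedge X\to X$ is a weak equivalence for all cofibrant $X$. This is the unit axiom.

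Finally, by Proposition 6.4, $N$ preserves global equivalences between cellular objects. In particular it takes a cell approximation of the orthogonal unit object to a weak equivalence. So the Quillen equivalence is symmetric monoidal. This proves Theorem B. ∎

*Proof of Corollary C.* Parts (1) and (2) follow from Theorems A and B and Remark 5.2, applied to the trivial and commutative operads.

For (3), the $E_\infty$ ring spectra over $\mathcal L$ are the commutative monoids in $\mathbb L$-spectra, and the commutative $S$-algebras are those that are $S$-modules. For each such monoid $A$, the object $S\wedge A$ is a commutative $S$-algebra and $\lambda:S\wedge A\to A$ is a map of monoids [EKMM, II.3–4]. The same holds unstably [BCS, §4], [B, §4].

By Corollary 3.4, $\lambda$ is always a global equivalence. So the inclusion of commutative $S$-algebras and the functor $S\wedge-$ induce inverse equivalences of localizations, and likewise for $*$-modules. Now apply (1) and (2). ∎

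The same argument proves part (3) for $G$-objects and $G$-global equivalences. We close with three further consequences.

1. Böhme identified the obstacle to the commutative case as showing that $(-)^{\boxtimes n}/\Sigma_n$ takes acyclic cofibrations of $*$-modules to global equivalences. This now follows, because the disjoint union of these functors is the left Quillen functor $\mathbb P$.
2. The ultra-commutative ring spectrum corresponding to a commutative $S$-algebra $A$ is $N^\#RA$. By Lemmas 3.2 and 3.3, its value at $V\neq0$ is $O(V)$-homotopy equivalent to $A(TV,V)$.
3. By the second model structure of Theorem A, the global stable homotopy category is equivalent to a full subcategory of the category of $S$-modules and ordinary homotopy classes of maps.

## References

[B] B. Böhme, *Global model structures for $*$-modules*, arXiv:1607.00144.

[Ba] M. Barrero, *Operads in unstable global homotopy theory*, arXiv:2110.01674.

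[BCS] A. Blumberg, R. Cohen, C. Schlichtkrull, *Topological Hochschild homology of Thom spectra and the free loop space*, Geom. Topol. 14 (2010).

[BL] E. Brink, T. Lenz, *Global $\infty$-categories and global Thom spectra*, arXiv:2608.28504.

[BM] C. Berger, I. Moerdijk, *Axiomatic homotopy theory for operads*, Comment. Math. Helv. 78 (2003).

[BtD] T. Bröcker, T. tom Dieck, *Representations of compact Lie groups*, Springer, 1985.

[EKMM] A. Elmendorf, I. Kriz, M. Mandell, J. P. May, *Rings, modules, and algebras in stable homotopy theory*, with an appendix by M. Cole, AMS, 1997.

[EM] A. Elmendorf, M. Mandell, *Rings, modules, and algebras in infinite loop space theory*, Adv. Math. 205 (2006).

[H] M. Hovey, *Model categories*, AMS, 1999.

[K] T. Kro, *Model structure on operads in orthogonal spectra*, Homology Homotopy Appl. 9 (2007).

[Li] J. Lind, *Diagram spaces, diagram spectra and spectra of units*, Algebr. Geom. Topol. 13 (2013).

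[LMS] L. G. Lewis, J. P. May, M. Steinberger, *Equivariant stable homotopy theory*, Lecture Notes in Math. 1213, 1986.

[LSc] T. Lenz, A. M. Schröter, *Simplicial $*$-modules and mild actions*, arXiv:2307.11002.

[LSt] T. Lenz, M. Stahlhauer, *Global model categories and topological André–Quillen cohomology*, preprint, 2023.

[MM] M. Mandell, J. P. May, *Equivariant orthogonal spectra and $S$-modules*, Mem. Amer. Math. Soc. 159 (2002), no. 755.

[MQR] J. P. May, with contributions by F. Quinn, N. Ray and J. Tornehave, *$E_\infty$ ring spaces and $E_\infty$ ring spectra*, Lecture Notes in Math. 577, 1977.

[S1] S. Schwede, *Global homotopy theory*, Cambridge Univ. Press, 2018.

[S2] S. Schwede, *Orbispaces, orthogonal spaces, and the universal compact Lie group*, arXiv:1711.06019.

[S3] S. Schwede, *Global stable splittings of Stiefel manifolds*, Doc. Math. 27 (2022).

[WY] D. White, D. Yau, *Bousfield localization and algebras over colored operads*, arXiv:1503.06720.
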